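\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\bfX}{{\mathbf X}}
\newcommand{\bfP}{{\mathbf P}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Der}{{\rm Der}}

\begin{document}
\title{A short proof of Terao's formula for the bases of the
contact-order filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
H. Terao and M. Yoshinaga each constructed bases for the contact-order
filtration of the derivations of a Coxeter arrangement, and Terao proved
that the two constructions differ by an explicit constant matrix.
We give a short proof of his formula. A power of the primitive derivation
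annihilates a certain invariant polynomial for degree reasons, and the
formula follows on expanding this equation by the Leibniz rule.
\end{abstract}

\section{The setting and the main result}

Let $W$ be a finite irreducible reflection group on a Euclidean space
$(V,I)$ of dimension $\ell$. Fix a basis $X_1,\dots,X_\ell$ of $V^*$ and put
\[
S:={\mathbb R}[X_1,\dots,X_\ell],\qquad
K:={\mathbb R}(X_1,\dots,X_\ell),\qquad
\partial_i:=\partial/\partial X_i .
\]
The polynomial and the rational vector fields on $V$ form
$\Der_S=\bigoplus_i S\partial_i$ and $\Der_K=\bigoplus_i K\partial_i$.
We say that $\sum_i f_i\partial_i$ has degree $d$ if every nonzero $f_i$ is
homogeneous of degree $d$. Extend $I$ to a $K$-bilinear form on $\Der_K$.
If $I^*$ is the dual inner product and $A:=[I^*(X_i,X_j)]_{ij}$, then
$[I(\partial_i,\partial_j)]_{ij}=A^{-1}$.
The {\bf Levi-Civita connection} of $I$ differentiates coefficients:
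\[
\nabla_\xi\Big(\sum_i f_i\partial_i\Big)=\sum_i\xi(f_i)\,\partial_i
\qquad(\xi\in\Der_K,\ f_i\in K).
\]
We write $E:=\sum_i X_i\partial_i$ for the Euler derivation.

Choose homogeneous {\bf basic invariants} $\bfP=(P_1,\dots,P_\ell)$, so that
$R:=S^W={\mathbb R}[P_1,\dots,P_\ell]$ \cite[V.5.3]{bou}. Number them so that
their degrees satisfy $2=d_1\le\dots\le d_\ell=:h$.
The Jacobian matrix $J(\bfP):=[\partial_iP_j]_{ij}$ is invertible over $K$.
Hence the commuting derivations $\delta_j:=\partial/\partial P_j$ form a
$K$-basis of $\Der_K$, and $\Der_R=\bigoplus_j R\delta_j$.
The degree of $\delta_j$ is $1-d_j$.
The last of them, $D:=\delta_\ell$, is the {\bf primitive derivation}.

Let $\A$ be the set of reflecting hyperplanes $H=\ker\alpha_H$ of $W$.
The {\bf contact-order filtration} consists of the $S$-modules
\[
\sD^{(m)}(\A):=\{\theta\in\Der_S\mid
\alpha_H^m\text{ divides }\theta(\alpha_H)\text{ for all }H\in\A\}
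\qquad(m\ge0).
\]
Terao \cite{ter} found a basis $\xi^{(m)}_1,\dots,\xi^{(m)}_\ell$ of
$\sD^{(m)}(\A)$. With $J(D^k[\bfX]):=[\partial_i(D^kX_j)]_{ij}$, it is given by
\begin{equation}\label{basis}
\begin{aligned}
(\xi^{(2k)}_1,\dots,\xi^{(2k)}_\ell)
&:=(\partial_1,\dots,\partial_\ell)\,A\,J(D^k[\bfX])^{-1},\\
(\xi^{(2k+1)}_1,\dots,\xi^{(2k+1)}_\ell)
&:=(\xi^{(2k)}_1,\dots,\xi^{(2k)}_\ell)\,J(\bfP).
\end{aligned}
\end{equation}
(In \cite{ter3} the row $(\partial_1,\dots,\partial_\ell)$ is written as
$(\delta_1,\dots,\delta_\ell)J(\bfP)^T$, which is the same by the chain rule.)

Yoshinaga's bases are defined by means of K. Saito's theorem \cite{sai} that
\begin{equation}\label{saito}
\nabla_D:\Der_S^W\longrightarrow\Der_R\quad\text{is bijective.}
\end{equation}
The inverse map $\nabla_D^{-1}$ raises degrees by $h$, and it can be iterated
because $\Der_S^W\subset\Der_R$. The images
$\cH^{(k)}=\nabla_D^{-k}\Der_R$ make up Saito's {\bf Hodge filtration}.
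Yoshinaga \cite{yos} showed that $\xi\mapsto\nabla_\xi\nabla_D^{-k}E$ takes a
basis of $\sD^{(m)}(\A)$ to a basis of $\sD^{(m+2k)}(\A)$ when $m=0$ or $1$.
The subject of this note is the following comparison of the two constructions.

\begin{theorem}[Terao {\cite[Theorem 1.2]{ter3}}]\label{main}
For every $k\ge0$,
\begin{align}
(\xi^{(2k+1)}_1,\dots,\xi^{(2k+1)}_\ell)
&=(-1)^k(\nabla_{\xi^{(1)}_1}\nabla_D^{-k}E,\dots,
\nabla_{\xi^{(1)}_\ell}\nabla_D^{-k}E),\label{odd}\\
(\xi^{(2k)}_1,\dots,\xi^{(2k)}_\ell)
&=(-1)^k(\nabla_{\partial_1}\nabla_D^{-k}E,\dots,
\nabla_{\partial_\ell}\nabla_D^{-k}E)\,A.\label{even}
\end{align}
\end{theorem}

The proof in \cite{ter3} applies $\nabla_D^{k+1}$ to both sides of
\eqref{odd}. It uses a commutator formula for $\nabla_D^k$ and
$\nabla_{\xi^{(1)}_i}$, four properties of a sequence of matrices $B^{(k)}$
established in \cite{ter}, and the computation of
$\nabla_D^k\xi^{(2k-1)}_i$, which is a main result of \cite{ter2}.
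The closest later work is that of Abe and Terao \cite{at}, who extend the
matrices $B^{(k)}$ and the bases to negative indices. Their Proposition 3.6
(in the arXiv numbering) computes the pairing between bases of opposite
indices, and is a matrix counterpart of Proposition \ref{pairing} below.
They prove it by an induction which combines the product rule with recursions
involving the $B^{(k)}$ and their inverses. Proposition \ref{pairing} is also
related to Dubrovin's invariant pairing on twisted periods \cite[\S3]{dub}.

Our proof uses neither the matrices $B^{(k)}$ nor any result of
\cite{at,ter,ter2,ter3,yos}. In particular it does not use that either family
is a basis, and it proves the invertibility of $J(D^k[\bfX])$ along the way.
Apart from \eqref{saito}, which is what defines $\nabla_D^{-k}$ in the
statement, it needs only Solomon's classical theorem \cite{sol}:
\begin{equation}\label{solomon}
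\text{the $W$-invariant polynomial $1$-forms on $V$ are }
R\,dP_1\oplus\dots\oplus R\,dP_\ell .
\end{equation}
The device of killing an invariant of small degree by a power of $D$ goes back
to Saito \cite{sai} and also appears in \cite{ter3}. What is new here, as far
as we know, is a choice of invariants for which this device gives the whole
theorem.

\section{Proof}

Put $E_n:=\nabla_D^nE$ for $n\in{\mathbb Z}$, so that $\nabla_DE_n=E_{n+1}$.
The degree of $E_n$ is $1-nh$, and $E_n\in\Der_S^W$ for $n\le0$.
Since $I$ has constant coefficients and $D$ commutes with each $\delta_j$,
the definition of $\nabla$ gives
\[
D\,I(\xi,\eta)=I(\nabla_D\xi,\eta)+I(\xi,\nabla_D\eta),\qquad
\nabla_D\nabla_{\delta_j}=\nabla_{\delta_j}\nabla_D,\qquad
\nabla_\xi E=\xi .
\]

\begin{lemma}\label{poly}
If $\theta,\zeta\in\Der_S^W$, then $I(\theta,\nabla_{\delta_j}\zeta)\in R$
for every $j$.
\end{lemma}

\begin{proof}
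The $1$-form $\eta\mapsto I(\theta,\nabla_\eta\zeta)$ has polynomial
coefficients. It is $W$-invariant because $I$, $\nabla$, $\theta$ and $\zeta$
are. By \eqref{solomon} it equals $\sum_i g_i\,dP_i$ with $g_i\in R$, and its
value at $\delta_j$ is $g_j$.
\end{proof}

\begin{proposition}\label{pairing}
For all $k\ge0$ and $\xi,\eta\in\Der_K$,
\[
I(\nabla_\xi E_k,\nabla_\eta E_{-k})=(-1)^kI(\xi,\eta).
\]
\end{proposition}

\begin{proof}
Both sides are $K$-bilinear, so we may take $\xi=\delta_i$ and
$\eta=\delta_j$. Let $\theta:=\nabla_D^{-1}\delta_i\in\Der_S^W$, which has
degree $h+1-d_i$, and put
\[
c_p:=I(\nabla_D^p\theta,\nabla_{\delta_j}E_{1-p})\qquad(p\ge0).
\]
Since $\nabla_D^{k+1}\theta=\nabla_D^k\nabla_{\delta_i}E=\nabla_{\delta_i}E_k$,
we have to show that $c_{k+1}=(-1)^kc_1$.

Let $n\ge1$. By Lemma \ref{poly}, $I(\theta,\nabla_{\delta_j}E_{1-n})$ is a
polynomial in $P_1,\dots,P_\ell$. It is homogeneous of degree
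\[
(h+1-d_i)+\big((n-1)h+1-d_j\big)=nh+2-d_i-d_j<nh,
\]
so none of its monomials is divisible by $P_\ell^n$. Therefore $D^n$ kills it,
and the Leibniz rule gives
\[
0=D^nI(\theta,\nabla_{\delta_j}E_{1-n})
=\sum_{p=0}^n\binom np
I(\nabla_D^p\theta,\nabla_{\delta_j}\nabla_D^{n-p}E_{1-n})
=\sum_{p=0}^n\binom np c_p .
\]
These equations, for $n=1,2,\dots$, determine $c_1,c_2,\dots$ from $c_0$.
The sequence $(-1)^pc_0$ satisfies them because $(1-1)^n=0$.
Hence $c_p=(-1)^pc_0$ for all $p$, and $c_{k+1}=(-1)^kc_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\in{\mathbb Z}$ let $J_n:=[\partial_i(E_n(X_j))]_{ij}$, so that
\[
(\nabla_{\partial_1}E_n,\dots,\nabla_{\partial_\ell}E_n)
=(\partial_1,\dots,\partial_\ell)\,J_n^T .
\]
For $k\ge0$ we have $E_k(X_j)=D^kX_j$, and so $J_k=J(D^k[\bfX])$.
In the basis $\partial_1,\dots,\partial_\ell$, Proposition \ref{pairing} reads
$J_kA^{-1}J_{-k}^T=(-1)^kA^{-1}$. Thus $J_k$ is invertible and
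\[
AJ_k^{-1}=(-1)^kJ_{-k}^TA .
\]
Multiplying on the left by $(\partial_1,\dots,\partial_\ell)$ gives
\eqref{even}. Multiplying \eqref{even} on the right by $J(\bfP)$ gives
\eqref{odd}, because $\nabla_\xi E_{-k}$ is $K$-linear in $\xi$ and
$(\xi^{(1)}_1,\dots,\xi^{(1)}_\ell)=(\partial_1,\dots,\partial_\ell)AJ(\bfP)$
by \eqref{basis}.
\end{proof}

\begin{remark}
Like \cite{ter3}, we took Saito's theorem \eqref{saito} as part of the setting.
To show that no work has been moved into it, we recall how it follows from
standard facts on Coxeter elements (\cite[V.6.2]{bou},
\cite[3.16--3.19]{hum}); compare the use of these facts in \cite{sai,yos}.
The facts are that $d_i+d_{\ell+1-i}=h+2$, that $d_i<h$ for $i<\ell$, and that
a Coxeter element has an eigenvector $v\in V\otimes{\mathbb C}$, with
eigenvalue $e^{2\pi\sqrt{-1}/h}$, at which $\det J(\bfP)\ne0$.

By \eqref{solomon}, the gradients $\xi^{(1)}_i$ of the $P_i$ form an $R$-basis
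of $\Der_S^W$. For $\zeta\in\Der_S^W$, Lemma \ref{poly} gives
$(\nabla_D\zeta)(P_i)=I(\xi^{(1)}_i,\nabla_D\zeta)\in R$, so
$\nabla_D\zeta\in\Der_R$. Since $\deg\xi^{(1)}_i-h=\deg\delta_{\ell+1-i}$,
each graded piece of $\Der_S^W$ is sent to a graded piece of $\Der_R$ of the
same finite dimension. It remains to check injectivity.

Let $\zeta\in\Der_S^W$ be homogeneous with $\nabla_D\zeta=0$. Take $x\in V^*$
and put $f:=\zeta(x)$, so that $Df=0$. The functions $P_1,\dots,P_\ell$ are
local coordinates at $v$, and $P_i(v)=e^{2\pi\sqrt{-1}\,d_i/h}P_i(v)$ forces
$P_i(v)=0$ for $i<\ell$. Hence $f$ is a power series in
$P_1,\dots,P_{\ell-1}$ near $v$. Euler's relation
$\sum_i d_iP_i\,\delta_if=(\deg\zeta)f$ allows only finitely many monomials in
this series, so $f$ is $W$-invariant. Thus $x\mapsto\zeta(x)$ is an equivariant
map from the nontrivial irreducible representation $V^*$ to $R$, and $\zeta=0$.
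\end{remark}

\end{document}
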